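# Universal two-sided bounds for the probability that a Lévy process is not positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maller characterised the Lévy processes for which $\liminf_{t\downarrow0}P(X_t\le0)=0$. We determine this lower limit up to absolute constants, in terms of the characteristics, for every real Lévy process. We do the same for the upper limit and for both limits at infinity. These results follow from a two-sided bound for $P(X_t\le x)$, valid for all $t$ and $x$, whose two sides differ by a constant and by a time change that is best possible for that bound. We also find the optimal powers relating $P(X_t\le 0)$ to the ratio in Maller's criterion. They show that this ratio does not determine the order of the probability.

## 1. Previous results

Let $X$ be a real Lévy process with triplet $(\gamma,\sigma^2,\Pi)$, relative to the truncation $1_{\{|z|\le1\}}$, and put
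$$p(t)=P(X_t\le0).$$
For $x>0$ write $\overline\Pi^+(x)=\Pi(x,\infty)$, $\overline\Pi^-(x)=\Pi(-\infty,-x)$ and $\overline\Pi=\overline\Pi^++\overline\Pi^-$. Define
$$A(x)=\gamma+\overline\Pi^+(1)-\overline\Pi^-(1)-\int_x^1(\overline\Pi^+-\overline\Pi^-)(y)\,dy,\qquad U(x)=\sigma^2+2\int_0^xy\overline\Pi(y)\,dy.$$
If $X$ has negative jumps, define for small $x$
$$R(x)=\frac{\max(A(x),0)}{\sqrt{U(x)\overline\Pi^-(x)}},\qquad R^*=\limsup_{x\downarrow0}R(x),\qquad R_*=\liminf_{x\downarrow0}R(x).$$

Suppose that $\Pi(\mathbb R)=\infty$ and that $X$ has negative jumps. The strongest general criteria I know of are the following.

* **Doney [3]:** $p(t)\to0$ as $t\downarrow0$ if and only if $R_*=\infty$.
* **Maller [10, Theorem 2.1]:** $\liminf_{t\downarrow0}p(t)=0$ if and only if $R^*=\infty$.

Maller's condition is also equivalent to $X_{t_n}/M_{t_n}\to\infty$ in probability along some $t_n\downarrow0$, where $M_t$ is the largest modulus of a negative jump up to time $t$ (see also Andrew [1]). His theorem further treats spectrally positive processes and subsequential divergence of $X_t/t$. The random walk version is due to Kesten and Maller [7]. These criteria decide whether a limit is zero, but do not give its size when it is positive.

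The closest general quantitative result is that of **Hahn and Klass [6]**. For a sum $S_n$ of arbitrary i.i.d. variables they construct a function $F$ from a single truncation and an exponential bound, and prove
$$cF(a)^2\le P(S_n\ge na)\le2F(a).$$
Both bounds are achievable. Section 7 shows that a single truncation cannot give the order of $p$, even after a change of time.

Klass and Nowicki [8, 9] estimate quantiles of symmetric, or suitably recentred, independent sums up to constant factors. Such an estimate does not by itself say on which side of a prescribed level a quantile lies.

## 2. New results

Unless stated otherwise, $X$ is an arbitrary real Lévy process. We use the conventions $1/\infty=0$ and $1/0=\infty$.

For $u>0$, let
$$g(u)=\inf\{x>0:\overline\Pi^-(x)\le u\}.$$
This function is finite and nonincreasing, and it vanishes for $u\ge\Pi(-\infty,0)$. For $\lambda\ge0$, put
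$$
\begin{aligned}
\psi_u(\lambda)={}&\gamma\lambda-\tfrac12\sigma^2\lambda^2+\int_{(0,\infty)}\big(1-e^{-\lambda z}-\lambda z1_{\{z\le1\}}\big)\Pi(dz)\\
&+\int_0^\infty\Big[(1-e^{\lambda g(w)})1_{\{w>u\}}+\lambda g(w)1_{\{g(w)\le1\}}\Big]dw .
\end{aligned}
$$
This is the Laplace exponent of $X$ after its largest negative jumps, of total rate $u$, have been removed. It is finite, and it is nondecreasing in $u$. Our replacement for $R$ is
$$\rho(q)=\frac1q\,\inf_{u>q}\ \max\left\{u,\ \sup_{\lambda\ge0}\frac{\psi_u(\lambda)}{\lambda g(u)+\log(u/q)}\right\}\in[1,\infty],\qquad q>0.$$

**Theorem 1.** *There is an absolute constant $c>0$ such that, for every real Lévy process,*
$$\frac{c}{\limsup_{q\to\infty}\rho(q)}\le\liminf_{t\downarrow0}P(X_t\le0)\le\frac4{\limsup_{q\to\infty}\rho(q)},\tag{1}$$
$$\frac{c}{\liminf_{q\to\infty}\rho(q)}\le\limsup_{t\downarrow0}P(X_t\le0)\le\frac4{\liminf_{q\to\infty}\rho(q)}.\tag{2}$$
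*Both statements also hold with $t\to\infty$ and $q\downarrow0$.*

Maller's and Doney's theorems characterise the vanishing of the middle terms in (1) and (2). Theorem 1 gives their order in all cases. Applied to $X$ and $-X$, it also determines up to absolute constants
$$\liminf_{t\downarrow0}\ P(X_t\le0)\wedge P(X_t\ge0),$$
the quantity whose positivity motivated [10].

Theorem 1 comes from an estimate at each fixed time. For $k\ge1$, $t>0$ and $x\in\mathbb R$, define
$$H_k(t,x)=\int_{0<u_1<\dots<u_k}t^ke^{-tu_k}\ \inf_{\lambda\ge0}\exp\Big\{\lambda\Big(x+\sum_{i=1}^kg(u_i)\Big)-t\psi_{u_k}(\lambda)\Big\}\,du_1\cdots du_k .$$

**Theorem 2.** *Let $k\ge1$ and $K=1+1/k$. There is $c_k>0$, depending only on $k$, such that for every real Lévy process, every $t>0$ and every $x\in\mathbb R$,*
$$c_k\,H_k(Kt,Kx)\le P(X_t\le x)\le H_k(t,x).\tag{3}$$
*For each $k$, the lower bound fails for every choice of $c_k>0$ if $K$ is replaced by a smaller positive number.*

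No power of the bound is lost in (3), and the time change can be made arbitrarily close to the identity. We write $H(t)=H_1(t,0)$, which is a single integral.

**Corollary 3.** *There is an absolute constant $C$ such that, for all $t>0$ and $b\ge0$,*
$$p(t)\le H(t)\le C\sqrt{p(t)}\,\log\frac e{p(t)},\tag{4}$$
$$P\big(X_{2(1+b)t}\le bM_{2(1+b)t}\big)\le C(1+b)\,p(t).\tag{5}$$
*Here the right side of (4) is $0$ if $p(t)=0$, and $M_t=0$ if no negative jump has occurred.*

By (4), a *prescribed* sequence $(t_n)$ satisfies $P(X_{t_n}>0)\to1$ if and only if $H(t_n)\to0$. Maller's criterion only asserts that some such sequence exists. Inequality (5) is a quantitative form of the equivalence with $X_{t_n}/M_{t_n}\to\infty$. To obtain the corresponding estimates for $P(X_t/t\le a)$, replace $\psi_u(\lambda)$ by $\psi_u(\lambda)-a\lambda$.

The last theorem determines how much information the classical ratio carries. If $\sigma>0$ then $p(t)\to1/2$ as $t\downarrow0$, so we take $\sigma=0$.

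**Theorem 4.** *Suppose that $\sigma=0$, $\Pi(\mathbb R)=\infty$ and $\Pi(-\infty,0)>0$. Then*
$$\frac1{1440\max(1,R^*)^2}\le\liminf_{t\downarrow0}p(t)\le\frac2{R^*},\qquad
\frac1{1440\max(1,R_*)^2}\le\limsup_{t\downarrow0}p(t)\le\frac2{R_*}.$$
*All the exponents are optimal. There are two families of processes for which $p$ and $R$ are constant functions and, as $R\to\infty$, respectively*
$$p\sim\frac1{2R}\qquad\text{and}\qquad p\sim\frac6{\pi R^2}.$$

Thus no function of $R^*$ could replace $\limsup\rho$ in (1). I have not tried to optimise the multiplicative constants in these results.

## 3. A reverse Chernoff inequality

The main tool is the following proposition. It places no restriction on the negative jumps or on the Gaussian part.

**Proposition 5.** *For each $\beta\in(0,1)$ there is $c(\beta)>0$ with the following property. If $y\ge0$ and $Z$ is infinitely divisible with Lévy measure carried by $(-\infty,y]$, then*
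$$P(Z\ge-\beta y)\ge c(\beta)\Big(\inf_{\lambda\ge0}Ee^{\lambda Z}\Big)^{1/\beta}.$$

We begin with the centred case. It is an analogue of Feige's inequality [4], whose sharp form for unit slack was recently proved in [5, 11]. We need only a positive constant, which the standard second moment argument for exponentials provides.

Throughout, $\varphi(z)=e^z-1-z$. Recall that an infinitely divisible variable whose Lévy measure is carried by a half-line $(-\infty,h]$ has all exponential moments of positive order [13, Theorem 25.17].

**Lemma 6.** *Let $S$ be centred and infinitely divisible, with Lévy measure carried by $(-\infty,h]$, where $h>0$. For $0<\eta\le1$,*
$$P(S\ge-\eta h)\ge\alpha(\eta):=(e^\eta-1)^2e^{-8\eta}.$$

*Proof.* By scaling, take $h=1$. The function $2e\varphi(z)-(e^z-1)^2$ vanishes at $0$ and has derivative $2(e^z-1)(e-e^z)$. It is therefore nonnegative on $(-\infty,1]$. Hence
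$$\varphi(2z)=2\varphi(z)+(e^z-1)^2\le8\varphi(z),\qquad z\le1.$$
By the Lévy–Khintchine formula, $\kappa(s)=\log Ee^{sS}\ge0$ satisfies $\kappa(2s)\le8\kappa(s)$ for $0\le s\le1$.

By continuity there is $s\in(0,1]$ with $\kappa(s)+\eta s=\eta$. The variable $W=e^{s(S+\eta)}$ then has $EW=e^\eta$ and $EW^2\le e^{8\eta}$. Therefore
$$e^\eta-1\le E[W;W>1]\le e^{4\eta}P(S>-\eta)^{1/2}.\qquad\square$$

*Proof of Proposition 5.* The case $y=0$ follows from the case $y>0$ by letting $y\downarrow0$. By scaling we may therefore take $y=1$. In this proof $c$ denotes positive constants that depend only on $\beta$.

The function $\kappa(\lambda)=\log Ee^{\lambda Z}$ is convex and continuous on $[0,\infty)$, and smooth on $(0,\infty)$.

**Step 1: degenerate cases.** Suppose that $\kappa'>0$ on $(0,\infty)$. Since $Ze^{\lambda Z}$ decreases to $Z$ as $\lambda\downarrow0$, we get $0\le EZ<\infty$. Lemma 6 applied to $Z-EZ$ gives $P(Z\ge-\beta)\ge\alpha(\beta)$. This suffices, because the infimum is at most $1$.

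Suppose that $\kappa'<0$ on $(0,\infty)$. Then $Ee^{\lambda Z}\le1$ for all $\lambda\ge0$, so $Z\le0$ a.s. The infimum equals $P(Z=0)$, and the claim follows because $1/\beta>1$.

**Step 2: tilting and splitting.** In the remaining case, fix $\lambda>0$ with $\kappa'(\lambda)=0$, and put $I=-\kappa(\lambda)$. The infimum equals $e^{-I}$.

Use Cramér's change of measure $dQ=e^{\lambda Z+I}dP$. Let $\nu$ be the Lévy measure of $Z$ under $P$. Under $Q$, the variable $Z$ is centred and infinitely divisible, with unchanged Gaussian variance $s^2$ and with Lévy measure $\mu(dz)=e^{\lambda z}\nu(dz)$. Consequently
$$I=\log E_Qe^{-\lambda Z}=\tfrac12s^2\lambda^2+\int\varphi(-\lambda z)\,\mu(dz).$$
Put $\theta=1/\beta-1>0$. Since $P(Z\ge-\beta)=e^{-I}E_Q[e^{-\lambda Z};Z\ge-\beta]$, we must prove
$$E_Q[e^{-\lambda Z};Z\ge-\beta]\ge ce^{-\theta I}.\tag{6}$$

Set
$$h=\min(1,1/\lambda),\qquad\delta=\beta h/2,\qquad b=\beta-\delta\in[\beta/2,\beta),\qquad\alpha=\alpha(\beta/2).$$
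Under $Q$, represent $Z$ in law as $S+J$ with $S$ and $J$ independent and centred. Here $J$ is the compensated compound Poisson variable with Lévy measure $\mu|_{(h,1]}$. Correspondingly write $I=I_S+I_J$, where
$$I_J=\int_{(h,1]}\varphi(-\lambda z)\,\mu(dz).$$
By independence, (6) follows from the two bounds
$$E_Q[e^{-\lambda S};S\ge-\delta]\ge ce^{-\theta I_S},\qquad E_Q[e^{-\lambda J};J\ge-b]\ge ce^{-\theta I_J}.\tag{7}$$

**Step 3: the bound for $S$.** We have $\varphi(-x)\ge x^2/3$ for all $x\le1$, so $\lambda^2E_QS^2\le3I_S$. Lemma 6 gives $Q(S\ge-\delta)\ge\alpha$. By Cauchy–Schwarz,
$$\lambda E_Q[S\mid S\ge-\delta]\le\sqrt{3I_S/\alpha}\le\theta I_S+\frac3{4\theta\alpha}.$$
Jensen's inequality, conditionally on $\{S\ge-\delta\}$, gives the first bound in (7).

**Step 4: the bound for $J$.** Put
$$n=\mu(h,1],\qquad m=\int_{(h,1]}z\,\mu(dz).$$
If $n=0$, then $J=0$ and there is nothing to prove. Otherwise $\lambda>1$, $h=1/\lambda$, and
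$$J=\xi_1+\dots+\xi_N-m.$$
Here $N$ is Poisson with mean $n$, and the $\xi_i$ are i.i.d., independent of $N$, with values in $(1/\lambda,1]$ and mean $m/n$.

For $x\ge1$ we have $\varphi(-x)\ge x-1$. By convexity we also have $\varphi(-x)\ge x\varphi(-1)=x/e$. Hence
$$\lambda m-n\le I_J,\qquad n\le\lambda m\le eI_J.\tag{8}$$

*Case (a): $I_J\le\lambda b-1$.* On the event $\{N=\lfloor n\rfloor\}$, (8) gives
$$J\ge\frac{n-1}\lambda-m\ge-\frac{I_J+1}\lambda\ge-b.$$
Also $E_Q[J\mid N=\lfloor n\rfloor]\le0$. By Jensen's inequality,
$$E_Q[e^{-\lambda J};J\ge-b]\ge Q(N=\lfloor n\rfloor)\ge\frac{3}{4(4\sqrt n+1)}.$$
The last step holds because $\lfloor n\rfloor$ is a mode of $N$ and $Q(|N-n|\le2\sqrt n)\ge3/4$. Since $n\le eI_J$, the right side is at least $ce^{-\theta I_J}$.

*Case (b): $I_J>\lambda b-1$.* The size-bias identity for the compound Poisson variable $J+m$ gives
$$
\begin{aligned}
(m+1-b)\,Q(J\ge1-b)&\le E_Q[J+m;\,J\ge1-b]\\
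&=\int_{(h,1]}z\,Q(J+z\ge1-b)\,\mu(dz)\le m\,Q(J\ge-b).
\end{aligned}
$$
By Lemma 6, $Q(J\ge-b)\ge Q(J\ge-\beta/2)\ge\alpha$. It follows that
$$Q(-b\le J<1-b)\ge\frac{1-b}{m+1-b}\,Q(J\ge-b)\ge\frac{\alpha(1-\beta)}{1+m}.$$

Put $D=I_J-\beta\lambda$. Since $\lambda b=\beta\lambda-\beta/2$, we have $D>-2$ and
$$\lambda(1-b)=\theta\beta\lambda+\beta/2=\theta I_J-\theta D+\beta/2.$$
By (8) and $\lambda>1$, we also have $m\le eI_J/\lambda\le e(1+D_+)$. Therefore
$$E_Q[e^{-\lambda J};J\ge-b]\ge\frac{\alpha(1-\beta)}{1+m}e^{-\lambda(1-b)}\ge\alpha(1-\beta)e^{-\beta/2}\,\frac{e^{\theta D}}{1+e+eD_+}\,e^{-\theta I_J}.$$
On $D>-2$ the last fraction is bounded below by a positive constant depending only on $\theta$. This proves (7), and with it the proposition. $\square$

## 4. Proof of Theorem 2

We condition on the $k$ largest negative jumps, using the classical inverse Lévy measure representation. See Buchmann, Fan and Maller [2] for its history and its use for trimmed Lévy processes.

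We have $g(w)>x$ if and only if $w<\overline\Pi^-(x)$. The negative jumps of $X$ can therefore be generated by a unit-rate Poisson process of points $(s,w)\in(0,\infty)^2$. The point with *label* $w$ produces the jump $-g(w)$ at time $s$, and jumps of size zero are allowed. This construction covers atoms of $\Pi$, as well as finite or zero mass on the negative half-line.

Define
$$X^{(u)}_t=X_t+\sum_{(s,w):\ s\le t,\ w\le u}g(w).$$
This Lévy process is independent of the points with labels at most $u$. Its negative jumps have modulus at most $g(u)$, and
$$Ee^{-\lambda X_t^{(u)}}=e^{-t\psi_u(\lambda)},\qquad\lambda\ge0.$$

The labels that occur by time $t$ form a Poisson process of rate $t$ on $(0,\infty)$. Its first $k$ points have density $t^ke^{-tu_k}$ on $\{0<u_1<\dots<u_k\}$. Given these points, the other labels form a Poisson process of rate $t$ on $(u_k,\infty)$. Writing $L=\sum_{i\le k}g(u_i)$, we obtain
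$$P(X_t\le x)=\int_{0<u_1<\dots<u_k}t^ke^{-tu_k}\,P\big(X_t^{(u_k)}\le x+L\big)\,du_1\cdots du_k.\tag{9}$$

**Upper bound.** Apply the exponential Markov inequality inside (9).

**Lower bound.** Fix $u_1<\dots<u_k$ and take
$$\beta=\frac1K=\frac k{k+1},\qquad y=\frac Lk,\qquad Z=x+\beta L-X_t^{(u_k)}.$$
Since $g(u_k)\le L/k$, the Lévy measure of $Z$ is carried by $(-\infty,y]$. Since $\beta y=(1-\beta)L$, we have
$$\{Z\ge-\beta y\}=\{X_t^{(u_k)}\le x+L\}.$$
Proposition 5 now gives
$$P\big(X_t^{(u_k)}\le x+L\big)\ge c(\beta)\inf_{\lambda\ge0}\exp\{\lambda(Kx+L)-Kt\psi_{u_k}(\lambda)\}.$$
Also $t^ke^{-tu_k}\ge e^{-1}(Kt)^ke^{-Ktu_k}$, because $K^k\le e$. Substituting both bounds in (9) proves (3) with $c_k=c(\beta)/e$.

**Optimality of $K$.** Let $0<K'<1+1/k$. Choose $t\in(k,k+1)$ with $s:=K't<k+1$, and put $a=(s-k)_+\in[0,1)$. Let $X_r=r-N_r$, where $N$ is a Poisson process of rate $\varepsilon$. Then
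$$P(X_t\le0)=P(N_t\ge k+1)\le(\varepsilon t)^{k+1}.$$

For this process $g=1_{(0,\varepsilon)}$. If $u_k<\varepsilon/2$, then $L=k$ and $X_s^{(u_k)}=s-N'$, where $N'$ is Poisson with mean at least $s\varepsilon/2$. For every $\lambda\ge0$,
$$Ee^{\lambda(k-s+N')}\ge\max\{e^{-\lambda a},\ P(N'\ge1)e^{\lambda(1-a)}\}\ge P(N'\ge1)^a.$$
The last step takes the geometric mean with weights $1-a$ and $a$.

Integrating over $u_k<\varepsilon/2$ gives $H_k(K't,0)\ge c'\varepsilon^{k+a}$ for small $\varepsilon$, with $c'>0$ independent of $\varepsilon$. Hence $P(X_t\le0)/H_k(K't,0)\to0$ as $\varepsilon\downarrow0$. $\square$

## 5. Proofs of Theorem 1 and Corollary 3

Put
$$B_u(t)=\inf_{\lambda\ge0}e^{\lambda g(u)-t\psi_u(\lambda)}\in[0,1],\qquad\text{so that}\qquad H(t)=\int_0^\infty te^{-tu}B_u(t)\,du.$$
The function $B_u(t)$ is nonincreasing in $u$. Since $g\ge0$, it satisfies $B_u(2t)\le B_u(t)^2$. Theorem 2 with $k=1$ says that
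$$c_1H(2t)\le p(t)\le H(t).\tag{10}$$

*Proof of Theorem 1.* We prove two implications, valid for all $q>0$ and finite $r$:
$$1<r<\rho(q)\quad\Longrightarrow\quad p\Big(\frac2{qr}\Big)\le\frac4r,\tag{11}$$
$$r>\rho(q)\quad\Longrightarrow\quad p\Big(\frac1{2qr}\Big)\ge\frac{c_1}{2r}.\tag{12}$$
Let $t=1/(qr)$. For $u>q$, the definition of $B_u$ gives
$$B_u(t)<\frac qu\quad\Longleftrightarrow\quad\sup_{\lambda\ge0}\frac{\psi_u(\lambda)}{\lambda g(u)+\log(u/q)}>qr.\tag{13}$$

Suppose that $1<r<\rho(q)$. For $q<u\le qr$, the definition of $\rho$ forces the right side of (13) to hold, so $B_u(t)<q/u$. By monotonicity, $B_u(t)\le1/r$ for $u>qr$. Consequently
$$
\begin{aligned}
p(2t)&\le\int_0^\infty2te^{-2tu}B_u(t)^2\,du\\
&\le2tq+2t\int_q^{qr}\frac{q^2}{u^2}\,du+\frac{e^{-2}}{r^2}=\frac4r-\frac{2-e^{-2}}{r^2}.
\end{aligned}
$$
This proves (11).

Suppose that $r>\rho(q)$. Then there is $u\in(q,qr)$ for which the right side of (13) fails, so $B_u(t)\ge q/u$. Since $tu<1$, monotonicity gives
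$$H(t)\ge(1-e^{-tu})B_u(t)\ge\frac{tu}2\cdot\frac qu=\frac1{2r}.$$
Together with (10), this proves (12).

For fixed $r$, the maps $q\mapsto2/(qr)$ and $q\mapsto1/(2qr)$ are decreasing bijections of $(0,\infty)$. If $1<r<\limsup_{q\to\infty}\rho(q)$, then (11) gives $p\le4/r$ along a sequence of times tending to $0$. If $r>\limsup_{q\to\infty}\rho(q)$, then (12) gives $p\ge c_1/(2r)$ at all small times. Letting $r$ tend to $\limsup\rho$ proves (1) with $c=c_1/2$. The upper bound is trivial when $\limsup\rho=1$, and the lower bound is trivial when $\limsup\rho=\infty$.

Likewise, if $1<r<\liminf\rho$, then (11) applies at all small times. If $r>\liminf\rho$, then (12) applies along a sequence of times tending to $0$. This proves (2). The same arguments with $q\downarrow0$ give the statements at infinity. $\square$

*Proof of Corollary 3.* Fix $u>0$. With probability at least $\min(1,tu)^2/(2e)$, at least two labels in $(0,u]$ occur by time $t$. This event is independent of $X^{(u)}$, and on it $X_t\le X_t^{(u)}-2g(u)$.

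Apply Proposition 5 with $\beta=1/2$, $y=g(u)$ and $Z=g(u)-X_t^{(u)}$. It gives $P(X_t^{(u)}\le2g(u))\ge c(1/2)B_u(t)^2$. Hence, for an absolute constant $C'$,
$$B_u(t)\le\min\Big\{1,\ \frac{C'\sqrt{p(t)}}{\min(1,tu)}\Big\}.$$
Integrating against $te^{-tu}du$ proves (4).

For (5), put $r=1+b$. If the smallest label occurring by time $rt$ is $u$, then $M_{rt}=g(u)$. Conditioning as in (9),
$$
\begin{aligned}
P(X_{rt}\le bM_{rt})&=\int_0^\infty rte^{-rtu}P\big(X_{rt}^{(u)}\le rg(u)\big)\,du\\
&\le\int_0^\infty rte^{-rtu}B_u(t)^r\,du\le rH(t).
\end{aligned}
$$
Now replace $t$ by $2t$ and use (10). $\square$

**Remark.** Theorem 1 includes the spectrally positive case of [10]. In that case $g=0$, and $\psi_u=\psi$ does not depend on $u$. If $\sup\psi=\infty$, then $p\equiv0$ and $X$ is a subordinator. Otherwise $\rho(q)\to1$ as $q\to\infty$, so $\liminf_{t\downarrow0}p(t)\ge c$.

## 6. Proof of Theorem 4

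For $0<x\le1$, let $Y=Y^x$ be the process obtained from $X$ by replacing each jump above $x$ by $x$ and each jump below $-x$ by $-x$. Then
$$EY_t=tA(x),\qquad\operatorname{Var}Y_t=tU(x),\qquad U(x)=\int_{|z|\le x}z^2\,\Pi(dz)+x^2\overline\Pi(x).$$

### Upper bounds

We quantify the Chebyshev argument of [10]. Unless a jump below $-x$ occurs by time $t$, we have $X_t\ge Y_t$. Thus, when $A(x)>0$,
$$p(t)\le t\overline\Pi^-(x)+\frac{U(x)}{tA(x)^2}.$$
Fix $r>0$ and put $\tau(x)=rU(x)/A(x)^2$. It follows that
$$R(x)\ge r\quad\Longrightarrow\quad p(\tau(x))\le2/r.\tag{14}$$

We claim that $\tau(x)\to0$ along any sequence $x\downarrow0$ on which $R(x)\ge r$. If $\overline\Pi^-(0+)=\infty$, this follows from $\tau(x)\le1/(r\overline\Pi^-(x))$.

Otherwise $\overline\Pi^+(0+)=\infty$, so $A'=\overline\Pi^+-\overline\Pi^-\ge\overline\Pi/2$ a.e. near $0$. Since $A>0$ along the sequence, $A(0+)\ge0$. For small $x$ we therefore have
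$$A(x)\ge\tfrac12\int_0^x\overline\Pi(y)\,dy\ge\tfrac12x\overline\Pi(x),\qquad U(x)\le2x\int_0^x\overline\Pi(y)\,dy\le4xA(x).$$
Hence $\tau(x)\le8r/\overline\Pi(x)\to0$, which proves the claim.

If $r<R^*$, then (14) gives $\liminf p\le2/r$. If $r<R_*$, then $\tau$ is positive and continuous near $0$ and tends to $0$. Its range thus contains all small times, and $\limsup p\le2/r$. Letting $r$ increase proves both upper bounds.

### Lower bounds

We use a time scale of Pruitt's type [12]:
$$t(x)=\frac12\Big(\frac{|A(x)|}x+\frac{U(x)}{x^2}\Big)^{-1}.$$
This function is positive and continuous. It satisfies $t(x)\overline\Pi(x)\le1/2$, so $t(x)\to0$ as $x\downarrow0$. For every $x_0>0$, its range on $(0,x_0)$ therefore contains all small times. Both lower bounds will thus follow from
$$p(t(x))\ge\frac1{1440\max(1,R(x))^2}.\tag{15}$$
Write $t=t(x)$, $a=tA(x)/x$ and $v=tU(x)/x^2$. Then $|a|+v=1/2$.

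*Case 1: $a\le1/24$.* The variable $W=a-Y_t/x$ is centred and has variance $v$.

If $a\le-1/4$, Cantelli's inequality gives $P(Y_t\le0)\ge a^2/(a^2+v)\ge1/5$.

Otherwise $1/4\le v\le1/2$. The jumps of $Y/x$ have modulus at most $1$, so $EW^4\le v+3v^2\le7v^2$. By Hölder's inequality,
$$E|W|\ge v^{3/2}/(EW^4)^{1/2}\ge\sqrt{v/7}\ge1/6.$$
Thus
$$\tfrac1{12}\le EW_+\le\tfrac1{24}+\sqrt{v\,P(W>1/24)},$$
and so $P(Y_t\le0)\ge P(W>1/24)\ge1/288$.

To pass from $Y$ to $X$, write $Y_t=Y_t'+xN^+$, where $N^+$ counts the jumps of $X$ above $x$ up to time $t$. The variables $Y'_t$ and $N^+$ are independent, and $X_t\le Y_t'$ on $\{N^+=0\}$. Hence
$$p(t)\ge P(N^+=0)P(Y'_t\le0)\ge e^{-1/2}P(Y_t\le0)\ge\frac{e^{-1/2}}{288}.$$
This implies (15).

*Case 2: $a>1/24$.* Let $X^\circ$ be $X$ with all jumps of modulus greater than $x$ removed. Then
$$|EX_t^\circ|\le t|A(x)|+tx\overline\Pi(x)\le x/2,\qquad\operatorname{Var}X_t^\circ\le x^2/2.$$
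Cantelli's inequality gives $P(X_t^\circ\le x)\ge1/3$.

Independently of $X^\circ$, with probability $t\overline\Pi^-(x)e^{-t\overline\Pi(x)}$ exactly one jump has been removed by time $t$ and that jump is negative. Hence
$$p(t)\ge\tfrac13e^{-1/2}\,t\overline\Pi^-(x)\ge\tfrac15\,t\overline\Pi^-(x)=\frac{a^2}{5vR(x)^2}\ge\frac1{1440R(x)^2}.$$
This completes the proof of (15).

### Optimality

*First family.* Let $X$ be a standard Cauchy process plus the drift $at$, where $a>0$. Then $\overline\Pi^\pm(x)=1/(\pi x)$, $A(x)=a$ and $U(x)=4x/\pi$. As $a\to\infty$,
$$R=\frac{\pi a}2,\qquad p=\frac1\pi\arctan\frac1a\sim\frac1{2R}.$$

*Second family.* Let $0<\varepsilon<1$ and $X=T-T'$. Here $T$ and $T'$ are independent driftless subordinators with Lévy tails $x^{-1/2}$ and $\varepsilon x^{-1/2}$. Then
$$A(x)=2(1-\varepsilon)x^{1/2},\qquad U(x)=\tfrac43(1+\varepsilon)x^{3/2},\qquad R^2=\frac{3(1-\varepsilon)^2}{\varepsilon(1+\varepsilon)}.$$
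Up to a common positive factor, $(T_t,T_t')$ has the law of $(G_1^{-2},\varepsilon^2G_2^{-2})$, where $G_1$ and $G_2$ are independent standard normal variables. As $\varepsilon\downarrow0$,
$$p=P(|G_2/G_1|\le\varepsilon)=\frac2\pi\arctan\varepsilon\sim\frac6{\pi R^2}.\qquad\square$$

## 7. A single truncation is not enough

For a Lévy process, the optimised single-truncation bound of the kind studied in [6] is
$$F(t)=\inf_{y>0}\Big\{P(M_t>y)+\inf_{\lambda\ge0}E[e^{-\lambda X_t};M_t\le y]\Big\}\ge p(t).$$
Consider the second family above, for which $p\sim2\varepsilon/\pi$ at all times. We show that $\inf_tF(t)/p\to\infty$ as $\varepsilon\downarrow0$.

By strict stability, the pair $(t,y)$ gives the same value as the pair $(t/\sqrt y,1)$. Therefore
$$F(t)=\inf_{s>0}f(s),\qquad f(s)=1-e^{-\varepsilon s}+e^{-\varepsilon s}e^{-s\Lambda},$$
where
$$\Lambda=\sup_{\lambda\ge0}\Big\{\sqrt{\pi\lambda}-\frac\varepsilon2\int_0^1(e^{\lambda z}-1)z^{-3/2}dz\Big\}\le\sup_{\lambda\ge0}\Big\{\sqrt{\pi\lambda}-\frac\varepsilon3(e^{\lambda/2}-1)\Big\}.$$
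For small $\varepsilon$, the last expression in braces is negative when $\lambda\ge8\log(1/\varepsilon)$. Hence $\Lambda=O(\sqrt{\log(1/\varepsilon)})$.

Fix $D>0$, and suppose that $f(s)\le D\varepsilon\le1/2$. Then $e^{-\varepsilon s}\ge1/2$ and $s\le2D$, so $f(s)\ge\frac12e^{-2D\Lambda}$. For small $\varepsilon$ this exceeds $D\varepsilon$, which is a contradiction. Hence $\inf_tF(t)/\varepsilon\to\infty$.

So no inequality $F(Kt)\le Cp(t)$ with universal $K$ and $C$ can hold. By contrast, $H(2t)\le p(t)/c_1$ holds for every Lévy process.
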